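\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\n}{\nabla}
\newcommand{\trs}{\operatorname{Tr}_{\mathrm{s}}}
\newcommand{\tdch}{\widetilde{\mathrm{Td}\,\mathrm{ch}}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\title[Fibrations with transversely holomorphic fibers]{The direct image of a fibration\\ with transversely holomorphic fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

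\begin{document}

\begin{abstract}
We study proper fibrations whose fibers carry a transversely holomorphic foliation that is constant along the base. The fiberwise cohomology of a transversely holomorphic vector bundle is a flat vector bundle on the base. We prove a Riemann-Roch-Grothendieck theorem for its odd real characteristic classes. The integrand is the Euler class of the leaves times a secondary Todd-Chern class. The theorems of Bismut-Lott for real fibers and of Y.~Zhang for K\"ahler fibers are extreme cases. No K\"ahler metric and no invariant transverse metric is required. We also construct analytic torsion forms. When the leaves have odd dimension they give invariants of the foliation, and on spheres these are multiple sine functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ray and Singer attached an analytic torsion to two elliptic complexes: the de Rham complex of a flat vector bundle \cite{rs}, and the Dolbeault complex of a holomorphic vector bundle \cite{rs2}. Each torsion is the degree zero part of a form which transgresses a Riemann-Roch-Grothendieck (R.R.G.) formula. In the holomorphic case this is due to Bismut-Gillet-Soul\'e \cite{bgs} and Bismut-K\"ohler \cite{bk}. In the real case it is due to Bismut-Lott \cite{bl}. They computed the odd classes of the direct image of a flat vector bundle by means of the Euler class of the fibers. Their formula was later refined by Dwyer-Weiss-Williams \cite{dww}, Bismut \cite{b05} and Ma-Zhang \cite{mz}.

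Flat vector bundles also arise as the Dolbeault cohomology of a flat fibration with complex fibers. This is how they appear in the work of Bismut-Ma-Zhang \cite{bmz}. For K\"ahler fibers, Y.~Zhang \cite{z} computed their odd classes by means of a secondary Todd class.

The de Rham and Dolbeault complexes belong to one class of complexes. Any involutive subbundle $V\subseteq T_\C N$ defines a complex $(\Gamma(\Lambda^\cdot V^*),d_V)$, which is elliptic exactly when $V+\overline V=T_\C N$. By a theorem of Nirenberg \cite{ni}, such a $V$ is the same thing as a transversely holomorphic foliation. The complex then computes the cohomology of the sheaf of transversely holomorphic functions, which was studied by Duchamp-Kalka \cite{dk} and G\'omez-Mont \cite{gm}.

Here we prove the R.R.G. theorem for all these elliptic complexes, and we construct their torsion forms.

\subsection{Transversely holomorphic fibrations and their odd classes}

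Let $q:\cN\to M$ be a proper submersion with fiber $N$. Let $\cF$ be a transversely holomorphic foliation of $\cN$, of complex codimension $n$, whose leaves are mapped submersively to $M$. Let $E$ be a transversely holomorphic vector bundle of rank $r$ on $\cN$. Put
\[
W=T\cF\cap TN,\qquad \nu=T\cN/T\cF,\qquad k=\operatorname{rk}W .
\]
Each fiber has dimension $k+2n$ and is foliated with tangent bundle $W$ and complex normal bundle $\nu$. The sheaf cohomology $H=H^\cdot(N,E)$ of the fibers is a graded flat vector bundle on $M$. With $f(x)=xe^{x^2}$, let $f(H,\n^H)\in H^{\rm odd}(M,\R)$ be its Bismut-Lott class.

Let $P$ be an invariant polynomial of degree $w>n$ on $\mathfrak{gl}(n,\C)\oplus\mathfrak{gl}(r,\C)$. Bott's vanishing theorem \cite{bo} produces a secondary class
\[
\widetilde P(\nu,E)\in H^{2w-1}(\cN,\C),
\]
which we normalize in \S\ref{ss-odd}. We write $\tdch(\nu,E)$ for the sum of these classes over the homogeneous terms of $\mathrm{Td}(a)\,\mathrm{ch}(b)$. We write $e(W)$ for the Euler class of $W$. It has coefficients in the orientation bundle $o(W)=o(TN)$.

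\subsection{A R.R.G. theorem for transversely holomorphic fibers}

\begin{thm}\label{t-main}
In $H^{\rm odd}(M,\R)$,
\begin{equation}\label{e-main}
f\big(H,\n^H\big)=q_*\Big[e(W)\;\tdch(\nu,E)\Big].
\end{equation}
\end{thm}

For $n=0$ this is the theorem of Bismut-Lott. For $k=0$ and K\"ahler fibers it is the theorem of Zhang. The general case is not a composite of the two, since a transversely holomorphic foliation need not be a fibration, need not be transverse to one, and need not have an invariant transverse metric. We treat only the real classes. The $\R/\mathbb Q$-valued classes of \cite{b05,mz} are not considered.

The theorem has a consequence which involves only characteristic classes of the foliation.

\begin{cor}\label{c-main}
Let $P$ be homogeneous of degree $n+j+1$, with $j\geq0$. Then $q_*[e(W)\widetilde P(\nu,E)]$ is a linear combination of odd classes of degree $2j+1$ of flat vector bundles on $M$. In particular it comes from the cohomology of $\pi_1(M)$. It vanishes if $M$ is a complex projective manifold and $j\geq1$.
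\end{cor}

The proof starts as in \cite{bl,z}. A choice $\gamma$ of metrics and of a horizontal distribution gives closed forms $e(W,\gamma)$ and $\tdch(\gamma)$ representing the classes in \eqref{e-main}. It also gives heat supertraces $\alpha_t\in\Omega^{\rm odd}(M)$, $t>0$, which represent $f(H,\n^H)$ and have an asymptotic expansion as $t\to0$. Theorem \ref{t-main} follows from the next statement.

\begin{thm}\label{t-constant}
The coefficient of $t^0$ in the expansion of $\alpha_t$ is
\[
a_0=q_*\big[e(W,\gamma)\wedge\tdch(\gamma)\big]+d\,q_*\kappa(\gamma).
\]
Here $\kappa(\gamma)$ is a form on $\cN$ which is locally determined by $\gamma$ and commutes with base change. It is zero if $k$ is odd.
\end{thm}

In \cite{bl,z} the constant term is found by local index theory. The cancellations on which that method rests are not available here. Already for complex fibers the local index theorem requires a condition on the metric \cite{b89}. To remove it for holomorphic fibrations, Bismut used the hypoelliptic Laplacian \cite{b13}.

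We use only the fact that $a_0$ is the integral of a universal local density. The difference between this density and the expected one extends to a closed local form on $\cN$. The class of a closed local form can be computed with a different metric near each point of $\cN$. We take the product of a round sphere with a flat K\"ahler ball. The sphere produces the Euler class. The contribution of the ball is shown to vanish by applying Zhang's formula to $\mathbb{CP}^n$, together with a vanishing theorem in Gelfand-Fuks cohomology. Zhang's theorem is therefore an input. The R.R.G. theorem of Bismut-Lott is not, and it receives a new proof.

The ingredients of this method have a history. The identification of a heat coefficient by testing it on examples goes back to Gilkey \cite{gi} and Atiyah-Bott-Patodi \cite{abp}. The use of a chart centered at each point is the formal geometry of Gelfand-Kazhdan \cite{gk}, which Feigin-Tsygan \cite{ft} applied to Riemann-Roch theorems. Descent for local densities, and its link with Gelfand-Fuks cohomology, come from the theory of anomalies \cite{wa,fp,wi}.

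\subsection{Analytic torsion forms}

Let $\Box$ be the Laplacian of the fiberwise complex and $\sN$ its number operator. Let $\Theta(s)=-\trs[\sN\,\Box^{-s}]$, with the kernel of $\Box$ omitted. Let $g^H$ be the $L^2$-metric on $H$.

\begin{thm}\label{t-torsion}
There is a form $\sT(\gamma)\in\Omega^{\rm even}(M)$, commuting with base change, such that
\[
d\sT(\gamma)=q_*\big[e(W,\gamma)\wedge\tdch(\gamma)\big]-f(H,\n^H,g^H).
\]
Its component of degree zero is $\frac12\Theta'(0)-\{q_*\kappa(\gamma)\}^{[0]}$.

If $k$ is odd, the metric $e^{\Theta'(0)/2}|\cdot|_{L^2}$ on $\det H$ is flat and independent of $\gamma$. If in addition $H=0$, then $\sT(\gamma)$ is closed and its class is independent of $\gamma$.
\end{thm}

In degree one, the first identity is an anomaly formula of the same kind as those of Bismut-Zhang \cite{bz} and Bismut-Gillet-Soul\'e \cite{bgs}. For odd $k$ we obtain an extension of the Reidemeister torsion to transversely holomorphic foliations. In Theorem \ref{t-sphere} we compute it for linear flows on $S^{2n+1}$ and find the multiple sine function. In dimension three, physicists have argued that one-loop determinants depend only on the transversely holomorphic structure \cite{cdfk}, and have found the double sine function on $S^3$ \cite{hhl}.

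\medskip

The remaining sections have the following content.

Section \ref{s-pre} fixes conventions and proves three lemmas.

Section \ref{s-cw} constructs the odd characteristic forms and gives a criterion for the integral of a local density to be exact.

Section \ref{s-rrg} applies the criterion to $a_0$, proves the results stated above, and treats the spheres.

\section{Preliminaries}\label{s-pre}

We recall the odd forms of flat bundles in \S\ref{ss-flat}. In \S\ref{ss-poincare} we prove a Poincar\'e lemma for differential operators. Sphere bundles are treated in \S\ref{ss-sphere}, and formal vector fields in \S\ref{ss-gf}.

\subsection{Odd characteristic classes}\label{ss-flat}

Forms have complex coefficients. The operator $\varphi$ multiplies forms of degree $\ell$ by $(2\pi i)^{-\ell/2}$. Integration along the fiber is normalized by $q_*(q^*a\wedge b)=a\wedge q_*b$, so that it commutes with $d$.

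Let $(H,\n^H)$ be a graded flat vector bundle with a Hermitian metric $g^H$, and let $\omega^H=(g^H)^{-1}\n^Hg^H$. The form
\[
f(H,\n^H,g^H)=\sqrt{2\pi i}\,\varphi\trs\big[f(\omega^H/2)\big]
\]
is real and closed. Its class $f(H,\n^H)$ does not depend on $g^H$ \cite[\S1]{bl}.

The Euler form of a Euclidean bundle with a metric connection is $1$ in rank zero and $0$ in odd rank.

\subsection{An algebraic Poincar\'e lemma}\label{ss-poincare}

The following lemma is classical; compare \cite{wa}. We need the form of the primitive, so we include the proof.

\begin{lemma}\label{l-poincare}
Let $N$ be a manifold of dimension $m$ and $S$ a real vector bundle on $N$. Fix connections on $TN$ and $S$. Let $P:\Gamma(S)\to\Omega^s(N,o(TN))$ be a differential operator of order at most $L$. Assume one of the following:
\begin{enumerate}
\item $s<m$ and $d\circ P=0$;
\item $s=m$ and $\int_NP(u)=0$ for every $u$ with compact support.
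\end{enumerate}
Then $P=d\circ P'$. The differential operator $P'$ is given by a universal local formula in $P$ and the connections, which is linear in $P$.
\end{lemma}

\begin{proof}
Let $p(\xi)$ be the symbol of order $L$ of $P$. In both cases $\xi\wedge p(\xi)=0$. Let $h=\sum_a i_{e_a}\,\partial/\partial\xi_a$, where $(e_a)$ is a basis of $TN$ and $\xi_a=\xi(e_a)$. Then
\[
h(\xi\wedge p)+\xi\wedge hp=(m-s+L)\,p .
\]
Suppose $L\geq1$. In $hp/(m-s+L)$, replace powers of $\xi$ by symmetrized covariant derivatives. We get an operator $P_1$ such that $P-d\circ P_1$ has order at most $L-1$. This difference satisfies the same hypothesis, so we are reduced to $L=0$. Then $P=0$. In case (1) this follows from the displayed identity. In case (2) it holds because $P$ is a bundle map with vanishing integrals.
\end{proof}

\subsection{Sphere bundles}\label{ss-sphere}

Let $W_0\to M$ be a Euclidean bundle of even rank $k$ with a metric connection, and let $e$ be its Euler form. Let $\pi:\cS\to M$ be the unit sphere bundle of $W_0\oplus\R$, with vertical tangent bundle $T^v\cS$. Let $s_\pm$ be the sections $(0,\pm1)$. We identify $s_+^*T^v\cS$ with $W_0$.

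\begin{lemma}\label{l-sphere}
Let $c$ be a closed form of odd degree on $\cS$ with values in $o(T^v\cS)$. Assume that $c$ is invariant under the reflection in the factor $\R$. Then
\[
2s_+^*c-e\wedge\pi_*c
\]
has a primitive which is determined, locally on $M$, by $c$ and the connection, and which commutes with base change.
\end{lemma}

\begin{proof}
If $k=0$ the form is zero. Let $k\geq2$, and identify $o(T^v\cS)$ with $\pi^*o(W_0)$ along $s_+$. The reflection reverses the orientation of the fibers. With this identification we therefore have $s_-^*c=-s_+^*c$.

Let $\pi_1:S(W_0)\to M$ be the unit sphere bundle of $W_0$, and let $\varrho$ be the distance to $s_+$. In polar coordinates write $c=c_0+c_1\wedge d\varrho$. Let $I$ be the integral of $c_1$ with respect to $\varrho$. It is a form of even degree on $S(W_0)$. Since $dc=0$,
\[
dI=\pi_1^*(s_-^*c-s_+^*c)=-2\pi_1^*s_+^*c .
\]
Also $\pi_{1*}I=-\pi_*c$. Let $\Psi$ be Chern's transgression form of the connection, so that $\pi_{1*}\Psi=1$ and $d\Psi=-\pi_1^*e$. Then
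\[
d\,\pi_{1*}(I\wedge\Psi)=-2s_+^*c+e\wedge\pi_*c .\qedhere
\]
\end{proof}

\subsection{Formal vector fields}\label{ss-gf}

Let $\mathfrak h$ be the semidirect product of the Lie algebra of formal holomorphic vector fields on $\C^n$ with $\mathfrak{gl}(r,\C[[z_1,\dots,z_n]])$. Let $\mathfrak g$ be the underlying real Lie algebra. Let $K=U(n)\times U(r)$, with Lie algebra $\mathfrak k\subset\mathfrak g$. Cochains are complex valued and depend on a finite jet of their arguments.

We use a theorem of Khoroshkin \cite{kh}, which extends that of Gelfand and Fuks. It states that the cochain complex of $\mathfrak h$ is quasi-isomorphic to the quotient of the Weil algebra of $\mathfrak{gl}(n,\C)\oplus\mathfrak{gl}(r,\C)$ by the ideal generated by the symmetric polynomials of degree greater than $n$.

\begin{lemma}\label{l-gf}
If $s$ is odd and $s<2n$, then $H^s(\mathfrak g,K)=0$.
\end{lemma}

\begin{proof}
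The Weil algebra is acyclic, and the truncation does not change it in degrees at most $2n+1$. Hence $H^s(\mathfrak h)=0$ for $0<s\leq2n$. Since $\mathfrak g\otimes\C=\mathfrak h\oplus\overline{\mathfrak h}$, the same holds for $\mathfrak g$.

A $K$-invariant projection $\mathfrak g\to\mathfrak k$ is a connection on the cochain algebra of $\mathfrak g$. By H.~Cartan's theorem, $H^\cdot(\mathfrak g,K)$ is then the equivariant cohomology of this algebra. So there is a spectral sequence
\[
S(\mathfrak k^*)^K\otimes H^\cdot(\mathfrak g)\Longrightarrow H^\cdot(\mathfrak g,K)
\]
\cite[Chapters 5 and 6]{gs}. The first factor lies in even degrees.
\end{proof}

\section{The Chern-Weil theory of a transversely holomorphic fibration}\label{s-cw}

This section contains no analysis. We define our fibrations in \S\ref{ss-fib} and their connections in \S\ref{ss-conn}. The odd characteristic forms are built in \S\ref{ss-odd}. In \S\ref{ss-local} we introduce a larger class of forms, called local. We study them on model fibrations in \S\ref{ss-model}. The exactness criterion is proved in \S\ref{ss-crit}.

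\subsection{Transversely holomorphic fibrations}\label{ss-fib}

It is important to allow noncompact fibers.

\begin{defn}
A \emph{family} of type $(k,n,r)$ is a submersion $q:\cN\to M$ with two further structures.
\begin{enumerate}
\item An atlas of charts $(u,x,z)$, where $u$ is a chart of $M$, $x\in\R^k$ and $z\in\C^n$. On overlaps, $z'$ is locally a holomorphic function of $z$ alone.
\item A complex vector bundle $E$ of rank $r$, with transition functions that are locally holomorphic functions of $z$ alone.
\end{enumerate}
The family is \emph{proper} if $q$ is proper.
\end{defn}

The foliation $\cF$ is given by $z=\text{constant}$. We keep the notation $W$ and $\nu$, and put $m=k+2n$. Let $V\subseteq T_\C\cN$ be the common kernel of $dz_1,\dots,dz_n$. It is involutive. The bundles $\nu$ and $E$ have flat partial connections $d_V$ along $V$. A family can be restricted to an open subset of $\cN$, and pulled back along any smooth map to $M$.

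\subsection{Metrics and connections}\label{ss-conn}

A \emph{datum} on a family is a pair $\gamma=(T^H,g)$. Here $T^H$ is a complement of $W$ in $T\cF$, and
\[
g=(g^W,Q,g^\nu,g^E)
\]
consists of a Euclidean metric on $W$, a complement $Q$ of $W$ in $TN$, and Hermitian metrics on $\nu$ and $E$. The orthogonal sum of $g^W$ and $g^\nu$ on $W\oplus Q$ is a Riemannian metric $g^{TN}$. Data form a nonempty convex set. An infinitesimal variation of $g$ is a section of
\[
S=S^2W^*\oplus\operatorname{Hom}_\R(\nu,W)\oplus\operatorname{Herm}(\nu)\oplus\operatorname{Herm}(E).
\]

For a vector field $U$ on $M$, let $U^H\in T^H$ be its lift. The curvature
\[
T(U,U')=[U,U']^H-[U^H,U'^H]
\]
takes values in $W$. A form on $\cN$ has \emph{bidegree} $(\ell,s)$ if it has degree $\ell$ along $T^H$ and degree $s$ along $TN$. By \cite[Proposition 3.4]{bl},
\begin{equation}\label{e-d}
d=d_N+d^H+i_T ,
\end{equation}
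where the three terms have bidegrees $(0,1)$, $(1,0)$ and $(2,-1)$.

The flows of the fields $U^H$ and of the sections of $W$ preserve $z$, and they lift to $E$ by $d_V$. They act by local isomorphisms between the foliated fibers. So the Lie derivatives along these fields, and the operator $d^H$, are defined on all the bundles above. Put
\[
\dot g=d^Hg\in\Gamma(q^*T^*M\otimes S).
\]
We have the Bianchi identities
\begin{equation}\label{e-bianchi}
d^H\dot g=-L_Tg,\qquad d^HT=0 .
\end{equation}

We define a metric connection $\n^W$ on $W$. Along $TN$ it is the orthogonal projection of the Levi-Civita connection of $g^{TN}$. Along $U^H$ it is $L_{U^H}+\frac12(g^W)^{-1}L_{U^H}g^W$. Let $e(W,\gamma)$ be its Euler form.

We have $T_\C\cN=V\oplus Q^{1,0}$. Let $\n_1$ be the unique connection on $\nu\oplus E$ which equals $d_V$ along $V$ and preserves the metric along $Q$. Let $\n_0$ be its adjoint. Put
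\[
\omega=\n_0-\n_1,\qquad \n_t=t\n_1+(1-t)\n_0,\qquad R_t=\n_t^2 .
\]

\subsection{The odd characteristic forms}\label{ss-odd}

Let $P$ be a homogeneous invariant polynomial on $\mathfrak{gl}(n,\C)\oplus\mathfrak{gl}(r,\C)$. We write $\langle P'(a),b\rangle$ for its derivative at $a$ in the direction $b$. If $\deg P=n+j+1$ with $j\geq0$, put
\begin{equation}\label{e-tildeP}
\widetilde P(\gamma)=\frac{\sqrt{2\pi i}}{b_j}\,\varphi\int_0^1\Big\langle P'(-R_t),\frac\omega2\Big\rangle\,dt,
\qquad b_j=\int_0^1\big(4t(1-t)\big)^j\,dt .
\end{equation}
If $\deg P\leq n$, put $\widetilde P(\gamma)=0$. We extend the definition to power series by linearity.

\begin{prop}\label{p-odd}
The form $\widetilde P(\gamma)$ is closed, and its class $\widetilde P(\nu,E)$ does not depend on $\gamma$. If $n=0$, then $\tdch(\gamma)=f(E,\n^E,g^E)$. If $k=0$ and the family is proper, then $q_*\tdch(\gamma)$ is the form $q_*[\widetilde{\mathrm{Td}}(TN,g^{TN})*\widetilde{\mathrm{ch}}(E,g^E)]$ of \cite{z}.
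\end{prop}

\begin{proof}
The curvature $R_1$ vanishes on $\Lambda^2V$, so it lies in the ideal generated by $dz_1,\dots,dz_n$. By adjunction, $R_0$ lies in the ideal generated by $d\bar z_1,\dots,d\bar z_n$. Hence $P(-R_1)=P(-R_0)=0$ if $\deg P>n$. Closedness now follows from
\[
\partial_tP(-R_t)=d\langle P'(-R_t),\omega\rangle .
\]
Two data are joined by a datum over $M\times[0,1]$, so the class is independent of $\gamma$.

If $n=0$, then $R_t=-t(1-t)\omega^2$, which gives the second claim. If $k=0$, then $\n_t$ is the connection $A_t$ of \cite[\S3.4]{z} for the bundle $\nu\oplus E$. By the rescaling identity for $A_t^2$ proved there, the fiber integral of the integrand in \eqref{e-tildeP} is $(4t(1-t))^j$ times its value at $t=\frac12$; see \cite[\S3.5]{z}. That value is Zhang's form.
\end{proof}

\subsection{Local forms}\label{ss-local}

Fix the type $(k,n,r)$. By a \emph{fiber} we mean a family over a point together with $g$. A \emph{natural operator} assigns to every fiber a multilinear differential operator
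\[
P_g:\Gamma(S)^a\times\Gamma(W)^c\longrightarrow\Omega^s(N,o(W)).
\]
It is required to commute with open embeddings of fibers. Its coefficients in a chart are required to be smooth functions of a finite jet of $g$.

On a family with a datum, we can substitute $\dot g$ in the first $a$ arguments and $T$ in the others. We obtain a form
\begin{equation}\label{e-local}
P_g(\dot g,\dots,\dot g,T,\dots,T)
\end{equation}
of bidegree $(a+2c,s)$. We may assume that $P_g$ is alternating in the first group of arguments and symmetric in the second.

\begin{defn}
A \emph{local form} is a rule $\gamma\mapsto\mu(\gamma)$, defined on all families of the given type, which in each degree is a finite sum of expressions \eqref{e-local}.
\end{defn}

Local forms commute with base change and with open embeddings.

\begin{prop}\label{p-local}
Local forms are stable under $d_N$, $d^H$ and $i_T$. The form $e(W,\gamma)\wedge\widetilde P(\gamma)$ is local.
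\end{prop}

\begin{proof}
For $d_N$ and $i_T$ this is clear. Natural operators commute with the flow of $U^H$. Hence $d^H$ acts on \eqref{e-local} by the Leibniz rule. One term is the derivative of $P_g$ with respect to $g$ in the direction $\dot g$. The other terms are given by \eqref{e-bianchi}. All of them are local.

Each of the connections $\n^W$ and $\n_t$ is the sum of a fiberwise connection determined by $g$, of $d^H$, and of an endomorphism which is linear in $\dot g$. By the same computation, their curvatures are endomorphism-valued expressions of the form \eqref{e-local}. So is $\omega$. This gives the second claim.
\end{proof}

\begin{lemma}\label{l-exact}
Let $\rho$ be a local form of bidegree $(\ell,s)$ with $\ell\geq1$. Assume that $s<m$ and $d_N\rho=0$, or that $s=m$ and $q_*\rho=0$ for all proper families. Then $\rho=d_N\rho'$ for a local form $\rho'$. In particular $\rho=0$ if $s=0$.
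\end{lemma}

\begin{proof}
Write $\rho$ as a sum of terms \eqref{e-local}, with operators $P^{a,c}$ and $a+2c=\ell$. Take a fiber $(N,g)$, sections $v_1,\dots,v_a$ of $S$, and sections $w_1,\dots,w_c$ of $W$. Near $\{0\}\times N$ in the product family $\R^\ell\times N$, take the metrics $g+\sum_iu_iv_i$. Take the horizontal lifts
\[
\partial_{u_{a+2i}}-u_{a+2i-1}w_i\qquad(1\leq i\leq c),
\]
and lift the other coordinate fields trivially. At $u=0$ we have
\[
\dot g=\sum_i du_i\,v_i,\qquad T=\sum_i du_{a+2i-1}\wedge du_{a+2i}\;w_i .
\]
The coefficient of $du_1\wedge\dots\wedge du_\ell$ in $\rho$ is then a nonzero multiple of $P^{a,c}(v_1,\dots,v_a,w_1,\dots,w_c)$.

If $s<m$, it follows that $d\circ P^{a,c}=0$. If $s=m$, it follows that the values of $P^{a,c}$ have integral zero on compact fibers. A small open subset of any fiber embeds in the product of a real and a complex torus, with $E$ trivial. After shrinking the subset, $g$ and the arguments extend to this compact fiber. By a partition of unity, the integral therefore vanishes on every fiber when the first argument has compact support.

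Now apply Lemma \ref{l-poincare} in the first argument, keeping the others fixed. Use the Levi-Civita connection and the connections induced along the fiber by $\n^W$ and $\n_{1/2}$. The primitive is again a natural operator.
\end{proof}

\begin{prop}\label{p-descent}
Let $\mu$ be a local form of bidegree $(\ell,m)$ such that $q_*\mu$ is closed for all proper families. Then there is a closed local form $\widehat\mu$ of degree $\ell+m$ whose component of bidegree $(\ell,m)$ is $\mu$. In particular $q_*\widehat\mu=q_*\mu$.
\end{prop}

\begin{proof}
We have $q_*d^H\mu=d\,q_*\mu=0$. By Lemma \ref{l-exact}, $d^H\mu=-d_N\mu_1$ with $\mu_1$ local. Thus $d(\mu+\mu_1)$ has fiber degree at most $m-1$.

Suppose that $d(\mu+\mu_1+\dots+\mu_i)$ has fiber degree at most $m-i$, where $i\geq1$. Since $d^2=0$, its component of fiber degree $m-i$ is $d_N$-closed. By Lemma \ref{l-exact} this component is $-d_N\mu_{i+1}$ with $\mu_{i+1}$ local. The process stops in fiber degree zero.
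\end{proof}

\subsection{Model fibrations}\label{ss-model}

We use two kinds of families of type $(0,n,r)$. For such families $T^H=T\cF$ and $T=0$.

A \emph{K\"ahler test family} is a product $M\times Y$, where $Y$ is a compact complex manifold and $E$ is pulled back from $Y$. The metrics may depend on the point of $M$, and $g^\nu$ is K\"ahler on each fiber.

A \emph{linear family} is a neighborhood $\cY$ of the zero section $0$ in a Hermitian vector bundle $\nu_0\to M$, with a structure of family which induces the usual complex structure on the fibers. We require that $E$ be the pullback of a Hermitian vector bundle $E_0\to M$, with the trivial holomorphic structure on each fiber. The metrics are the constant metrics on the fibers. The foliation is not assumed to be linear.

Choose local unitary frames of $\nu_0$ and $E_0$. Then differentiation of sections of $E$ along $U^H$ takes the form
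\[
U+\vartheta(U),\qquad \vartheta(U)=X+\overline X+F,
\]
where $X$ is a holomorphic vector field and $F$ a holomorphic matrix function on the fiber. Taking Taylor series at the origin, we regard $\vartheta$ as a $1$-form with values in $\mathfrak g$. It satisfies $d\vartheta+\frac12[\vartheta,\vartheta]=0$. A change of frames acts on it by a gauge transformation with values in $K$. So $c\mapsto c(\vartheta)$ is a chain map $C^\cdot(\mathfrak g,K)\to\Omega^\cdot(M)$.

\begin{prop}\label{p-kahler}
Let $\sigma$ be a closed local form of type $(0,n,r)$ and of odd degree. Assume that $q_*\sigma=0$ for all K\"ahler test families. Then on every linear family $0^*\sigma=d\tau$, where $\tau$ is a universal expression in a finite jet of $\vartheta$.
\end{prop}

\begin{proof}
\emph{The case $\deg\sigma>2n$.} Consider families of type $(0,n,r)$ equipped with a real function $\phi$ on the total space, such that the fiberwise K\"ahler form is $i\partial\overline\partial\phi$. A linear family has such a potential, namely a multiple of $|z|^2$.

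For these families we enlarge the class of local forms. We allow natural operators on K\"ahler fibers with arguments in $\R\oplus\operatorname{Herm}(E)$, evaluated on $(d^H\phi,d^Hg^E)$. This class is stable under $d_N$ and $d^H$, as in Proposition \ref{p-local}. It contains $\sigma$, because $d^Hg^\nu$ is the complex Hessian of $d^H\phi$.

The arguments $(d^H\phi,d^Hg^E)$ can be prescribed freely on one fiber. So the proof of Lemma \ref{l-exact} applies to the enlarged class in fiber degree less than $2n$. It also applies to the component of $\sigma$ of fiber degree $2n$, provided that every germ of a K\"ahler metric extends to a compact K\"ahler manifold.

To see the latter, let $\phi_0$ be a strictly plurisubharmonic function near the ball $|z|\leq2\varepsilon$. For large $C$, the function
\[
C\log\frac{1+|z|^2}{1+\varepsilon^2}
\]
is smaller than $\phi_0$ near $0$ and larger than $\phi_0$ near $|z|=2\varepsilon$. A regularized maximum of the two functions gives a K\"ahler metric on $\mathbb{CP}^n$ with the required germ. We take $E$ trivial and extend $g^E$ arbitrarily.

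Every component of $\sigma$ has base degree at least $\deg\sigma-2n\geq1$. We can therefore remove the components one at a time, starting from fiber degree $2n$, by subtracting differentials of forms in the enlarged class. At each later step, the leading component is $d_N$-closed because the remaining form is closed. We obtain $\sigma=d\sigma'$ with $\sigma'$ in the enlarged class. We take $\tau=0^*\sigma'$.

\smallskip

\emph{The case $\deg\sigma<2n$.} On a linear family, the jets of $\dot g$ at the origin are linear functions of $\vartheta$. So is the vertical part $-X(0)$ of the derivative of the zero section. These functions vanish on $\mathfrak k$. Hence $0^*\sigma=c(\vartheta)$ for a cochain $c\in C^{\deg\sigma}(\mathfrak g,K)$ which does not depend on the family.

Any finite list of polynomial elements $(X_i,F_i)$ of $\mathfrak g$ occurs as the values of $\vartheta(\partial_{u_i})$ at $u=0$ in some linear family. Indeed, take the transverse coordinates $z-\sum u_iX_i(z)$ and the transversely holomorphic frame $1-\sum u_iF_i(z)$. Since $d\sigma=0$, it follows that $dc=0$. By Lemma \ref{l-gf}, $c=dc'$ for some $c'\in C^\cdot(\mathfrak g,K)$. We take $\tau=c'(\vartheta)$.
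\end{proof}

\subsection{An exactness criterion}\label{ss-crit}

Let $k$ be even, and let $\cS\to M$ be a sphere bundle as in \S\ref{ss-sphere}. We give it the round metric and the horizontal distribution induced by the connection of $W_0$. If $\cY\to M$ is a family of type $(0,n,r)$ with a datum, then $\cS\times_M\cY$ is a family of type $(k,n,r)$. It carries the \emph{product datum}.

\begin{thm}\label{t-crit}
Let $k$ be even and $\ell$ odd. Let $\mu$ be a local form of type $(k,n,r)$ and bidegree $(\ell,m)$. Assume that
\begin{enumerate}
\item $q_*\mu$ is closed for all proper families;
\item $q_*\mu=0$ for all products $\cS\times_M\cY$ in which $\cY$ is a K\"ahler test family.
\end{enumerate}
Then $q_*\mu(\gamma)=d\,q_*\kappa(\gamma)$ for every proper family and every datum $\gamma$. The form $\kappa(\gamma)$ is locally determined by $\gamma$ and commutes with base change.
\end{thm}

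\begin{proof}
Let $\widehat\mu$ be given by Proposition \ref{p-descent}. We show that $\widehat\mu(\gamma)=d\kappa(\gamma)$ on $\cN$.

\smallskip

\emph{Step 1: integration over the sphere.} Consider a product $\cS\times_M\cY$, with $\cY$ an arbitrary family of type $(0,n,r)$. Let $\pi$ also denote the projection to $\cY$. On this product, $\dot g$ is pulled back from $\cY$. The curvature $T$ is, up to sign, the rotation field defined by the curvature $R$ of $W_0$.

Hence $\pi_*\widehat\mu$ is a polynomial in $R$ whose coefficients are local forms of type $(0,n,r)$. By naturality this polynomial is $O(k)$-invariant. Choosing a homogeneous basis $(\Pi_a)$ of the $O(k)$-invariant polynomials on $\mathfrak{so}(k)$, we get a universal identity
\begin{equation}\label{e-decomp}
\pi_*\widehat\mu=\sum_a\Pi_a(R)\wedge\sigma_a .
\end{equation}
The sum is finite. Each $\sigma_a$ is local, of odd degree $\ell+2n-2\deg\Pi_a$.

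Take $M=M_1\times M_2$, with $W_0$ pulled back from $M_1$ and $\cY$ pulled back from $M_2$. We can arrange that the forms $\Pi_a(R)$ in \eqref{e-decomp} are linearly independent at some point of $M_1$. For this, prescribe $R=\sum_idu_{2i-1}\wedge du_{2i}\,Z_i$ at that point, where the $Z_i$ run through a basis of $\mathfrak{so}(k)$ sufficiently many times.

The forms $\pi_*\widehat\mu$ and $\Pi_a(R)$ are closed, so each $\sigma_a$ is closed. In the same way, hypothesis (2) gives $q_*\sigma_a=0$ on K\"ahler test families. Thus Proposition \ref{p-kahler} applies to each $\sigma_a$.

\smallskip

\emph{Step 2: a chart at each point.} Let $\cN\to M$ be a family with a datum $\gamma$. For $p\in\cN$ we construct three objects on a neighborhood of $p$ in its fiber, depending smoothly on $p$:
\begin{itemize}
\item a map $x_p$ with values in $W_p$;
\item a transversely holomorphic map $z_p$ with values in $\nu_p$;
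\item a transversely holomorphic trivialization $e_p$ of $E$ with fiber $E_p$.
\end{itemize}

Let $\exp_p$ be the exponential map of $g^{TN}$. Let $x_p$ be the $W_p$-component of $\exp_p^{-1}$.

Restrict a transversely holomorphic function to $\exp_p(v)$, $v\in Q_p\simeq\nu_p$. Expand it at $v=0$, and keep the terms which are free of $\bar v$. This is a ring homomorphism which is the identity on cotangent spaces. It therefore identifies formal transversely holomorphic functions at $p$ with $\C[[v]]$. We use radial parallel transport for $\n_{1/2}$ to identify formal transversely holomorphic sections of $E$ with $E_p[[v]]$ in the same way. The coordinate $v$ and the constant sections then define a canonical formal chart and a canonical formal trivialization.

Fix a large integer $L$. We choose $z_p$ and $e_p$ to agree with these formal objects to order $L$ at $p$. When $p$ varies in a chart over which $E$ is trivial, Taylor polynomials give such a choice. We glue these choices by a partition of unity in the variable $p$. This preserves transverse holomorphy and the $L$-jets at $p$.

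\smallskip

\emph{Step 3: reduction to a product.} Pull the family back along $q$ itself. We get a family
\[
\cN'=\cN\times_M\cN\longrightarrow M'=\cN
\]
with a datum $\gamma'$. Its fiber over $p$ is the fiber of $q$ through $p$. The diagonal $\Delta$ is a section, and base change gives
\[
\Delta^*\widehat\mu(\gamma')=\widehat\mu(\gamma).
\]

The maps $(x_p,z_p)$ identify a neighborhood $\mathcal U$ of $\Delta$ with $\mathcal D\times_{M'}\cY$. Here $\mathcal D\subset W$ and $\cY\subset\nu$ are bundles of small balls. The transverse coordinates of $\cN'$ are holomorphic functions of $z_p$ which depend smoothly on $p$. So are the matrices which express its transversely holomorphic frames in the trivialization $e_p$. These functions descend to $\cY$. Together with the constant metrics $g^\nu_p$ and $g^E_p$, they make $\cY$ a linear family over $M'$.

Let $\cS\to M'$ be the sphere bundle associated with $(W,\n^W)$. Embed $\mathcal D$ in $\cS$ by the exponential map at $s_+$. Then $\mathcal U$ is an open subfamily of $\cS\times_{M'}\cY$, and $\Delta$ is the section $(s_+,0)$. Let $\gamma''$ be the product datum.

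The segment from $\gamma''$ to $\gamma'$ is a datum on the family $\mathcal U\times[0,1]\to M'\times[0,1]$. We restrict the closed form $\widehat\mu$ to $\Delta\times[0,1]$ and integrate over $[0,1]$. This gives
\[
\widehat\mu(\gamma)=\Delta^*\widehat\mu(\gamma'')+d\kappa_1 .
\]

Let $c$ be the restriction of $\widehat\mu(\gamma'')$ to $\cS\times_{M'}0=\cS$. It is closed and of odd degree. It is invariant under the reflection, which is an automorphism of the product family and of $\gamma''$. By Lemma \ref{l-sphere},
\[
\Delta^*\widehat\mu(\gamma'')=s_+^*c=\tfrac12\,e(W,\gamma)\wedge\pi_*c+d\kappa_2 .
\]
Let $R^W$ be the curvature of $\n^W$. By \eqref{e-decomp} and Proposition \ref{p-kahler},
\[
\pi_*c=\sum_a\Pi_a(R^W)\wedge d\tau_a .
\]
We conclude that $\widehat\mu(\gamma)=d\kappa(\gamma)$, where
\[
\kappa(\gamma)=\kappa_1+\kappa_2+\tfrac12\,e(W,\gamma)\wedge\sum_a\Pi_a(R^W)\wedge\tau_a .
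\]

\smallskip

\emph{Step 4: naturality.} The forms $\kappa_1$, $\kappa_2$ and $\tau_a$ are obtained from universal expressions of finite order, evaluated along $\Delta$ or over the zero section of $\cY$. They depend on $(x_p,z_p,e_p)$ only through a jet along $\Delta$ of universally bounded order. We take $L$ larger than this bound. That jet is then determined locally by $\gamma$ and commutes with base change. So the same holds for $\kappa(\gamma)$.
\end{proof}

\section{A Riemann-Roch-Grothendieck formula}\label{s-rrg}

From now on all families are proper. We construct the flat superconnection in \S\ref{ss-super} and its heat supertraces in \S\ref{ss-heat}. The R.R.G. formula is proved in \S\ref{ss-proof}. The torsion forms are defined in \S\ref{ss-torsion}, and the spheres are treated in \S\ref{ss-example}.

\subsection{A flat superconnection and the index bundle}\label{ss-super}

Put $V_N=V\cap T_\C N$ and
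\[
\sE=\Gamma\big(N,\Lambda^\cdot V_N^*\otimes E\big).
\]
This is a graded bundle of infinite rank on $M$. The splitting $V=T^H_\C\oplus V_N$ identifies $\Gamma(\cN,\Lambda^\cdot V^*\otimes E)$ with $\Omega^\cdot(M,\sE)$. As in \eqref{e-d}, the operator $d_V$ decomposes as
\[
A=d_V=D+\n^\sE+i_T .
\]
Here $D$ is the fiberwise differential and $\n^\sE_U=L_{U^H}$. Since $d_V^2=0$, the operator $A$ is a flat superconnection of total degree one in the sense of \cite{bl}.

In a chart, $D=d_x+\overline\partial_z$. So $(\sE,D)$ computes the cohomology $H=H^\cdot(N,E)$ of the sheaf of transversely holomorphic sections of $E$ \cite{dk,gm}. Parallel transport along $T^H$ identifies the complexes of different fibers. Hence $H$ has locally constant rank. The connection $\n^H$ induced by $\n^\sE$ is flat, because $(\n^\sE)^2=-[D,i_T]$.

We give $V_N$ the Hermitian metric induced by $g^{TN}$, and $\sE$ the resulting $L^2$-metric $g^\sE$. The operator $\Box=DD^*+D^*D$ has the scalar principal symbol $|\xi|_{V_N}|^2$. This quadratic form is positive on real covectors, so $\Box$ is a generalized Laplacian. Hodge theory identifies $H$ with $\ker\Box$ and defines $g^H$.

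\subsection{The heat supertraces}\label{ss-heat}

Let $A^*$ be the adjoint superconnection \cite[Definition 1.6]{bl}. For $t>0$ put
\begin{equation}\label{e-Bt}
\begin{split}
B_t&=\tfrac12\big(t^{-\sN/2}A^*t^{\sN/2}-t^{\sN/2}At^{-\sN/2}\big)\\
&=\tfrac{\sqrt t}2\,(D^*-D)+\tfrac12\,\omega^\sE+\tfrac1{\sqrt t}\,B^{[2]} .
\end{split}
\end{equation}
Here $\omega^\sE=(g^\sE)^{-1}\n^\sE g^\sE$ is a bundle endomorphism which is linear in $\dot g$. The term $B^{[2]}$ is a bundle endomorphism which is linear in $T$. Define
\[
\alpha_t=\sqrt{2\pi i}\,\varphi\trs\big[f(B_t)\big],\qquad
\beta_t=\varphi\trs\Big[\frac\sN2f'(B_t)\Big].
\]
The form $\alpha_t$ is odd and $\beta_t$ is even. Put $\chi'=\sum_i(-1)^i\,i\operatorname{rk}H^i$.

\begin{prop}\label{p-heat}
\begin{enumerate}
\item We have $d\alpha_t=0$ and $t\,\partial_t\alpha_t=d\beta_t$.
\item As $t\to\infty$,
\[
\alpha_t=f(H,\n^H,g^H)+O(t^{-1/2}),\qquad \beta_t=\tfrac12\chi'+O(t^{-1/2}).
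\]
\item As $t\to0$, the forms $\alpha_t$ and $\beta_t$ have asymptotic expansions in powers $t^i$ with $i\in\frac m2+\mathbb Z$. The constant term of $\alpha_t$ is $a_0=q_*\lambda(\gamma)$, where $\lambda$ is a local form of fiber degree $m$.
\end{enumerate}
The estimates hold, with all derivatives, uniformly on compact subsets of $M$.
\end{prop}

\begin{proof}
Parts (1) and (2) are the general facts proved in \cite[\S2 and Theorems 3.16, 3.20, 3.21]{bl}. Part (1) uses only the flatness of $A$ and $A^*$ and the vanishing of supertraces on supercommutators. Part (2) uses only that $D^*-D$ is elliptic and skew-adjoint, that its kernel has constant rank, and that the other terms of \eqref{e-Bt} are bounded and of positive form degree; see also \cite[Chapter 9]{bgv}. These properties were established in \S\ref{ss-super}.

For (3), note that in degree $\ell$ on $M$,
\[
\trs\big[f(B_t)\big]^{[\ell]}=t^{(1-\ell)/2}\,\trs\big[B_1e^{tB_1^2}\big]^{[\ell]}.
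\]
The operator $-B_1^2$ is a fiberwise generalized Laplacian with coefficients in $\Lambda^\cdot T^*M$, and $B_1$ has order one. By \cite[Chapter 2]{bgv}, the kernel of $B_1e^{tB_1^2}$ on the diagonal has an expansion in the powers $t^{-m/2+i}$, $i\in\mathbb N$. Its coefficients are universal polynomials in the fiberwise jets of $\omega^\sE$ and $B^{[2]}$, and they depend smoothly on finite jets of $g$. Their supertraces are therefore local forms. Since $\ell$ is odd, this proves the claim for $\alpha_t$.

For $\beta_t$, apply the same argument with $\ell$ even to
\[
\trs\big[\sN f'(B_t)\big]^{[\ell]}=t^{-\ell/2}\,(1+2t\partial_t)\trs\big[\sN e^{tB_1^2}\big]^{[\ell]}.\qedhere
\]
\end{proof}

By (1) and (2), each $\alpha_t$ represents $f(H,\n^H)$. Comparing coefficients in (3), we see that $a_0$ is closed and
\begin{equation}\label{e-a0}
[a_0]=f(H,\n^H).
\end{equation}

\subsection{Proof of the Riemann-Roch-Grothendieck formula}\label{ss-proof}

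We use two known facts.

\begin{itemize}
\item[(BL)] If $n=0$, then $\trs[\exp(B_t^2)]=r\,\chi(N)$ for all $t>0$ \cite[Theorem 3.15]{bl}.
\item[(Z)] For a K\"ahler test family, $a_0=q_*\tdch(\gamma)$ as differential forms.
\end{itemize}

Statement (Z) is the small time asymptotics in \cite[Theorem 1.3]{z}, combined with Proposition \ref{p-odd}. The operator used there is conjugate to $B_{ct}$ for a constant $c>0$. This rescaling does not affect the constant term.

\begin{proof}[Proof of Theorem \ref{t-constant}]
If $k$ is odd, then $m$ is odd and $a_0=0$ by Proposition \ref{p-heat}. The Euler form is also zero. We take $\kappa=0$.

Let $k$ be even. For odd $\ell$, let $\mu$ be the component of bidegree $(\ell,m)$ of
\[
\lambda(\gamma)-e(W,\gamma)\wedge\tdch(\gamma).
\]
It is local by Propositions \ref{p-local} and \ref{p-heat}, and $q_*\mu$ is closed. It remains to check hypothesis (2) of Theorem \ref{t-crit}.

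On $\cS\times_M\cY$, the superconnection is the graded tensor product of the superconnections of the two factors. On $\cS$ we use the trivial line bundle. Thus $B_t=B_t^\cS+B_t^\cY$, and the two summands anticommute. It follows that
\[
\trs[f(B_t)]=\trs\big[f(B_t^\cS)\big]\trs\big[e^{(B_t^\cY)^2}\big]+\trs\big[e^{(B_t^\cS)^2}\big]\trs\big[f(B_t^\cY)\big].
\]
Parallel transport in $\cS$ is isometric, so $B_t^\cS$ has no term of degree one on $M$. The odd form $\trs[f(B_t^\cS)]$ therefore vanishes. By (BL), $\trs[e^{(B_t^\cS)^2}]=\chi(S^k)=2$. Hence $\alpha_t=2\alpha_t^\cY$.

On the other side, $\tdch(\gamma)$ is pulled back from $\cY$. The Euler form is pulled back from $\cS$, and its integral over the sphere is $2$. Now (Z) gives $q_*\mu=0$.

We apply Theorem \ref{t-crit} and sum over $\ell$.
\end{proof}

Theorem \ref{t-main} follows from Theorem \ref{t-constant} and \eqref{e-a0}.

\begin{proof}[Proof of Corollary \ref{c-main}]
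Let $\rho$ be an algebraic representation of $GL(n,\C)\times GL(r,\C)$, and put $\mathrm{ch}_\rho=\operatorname{Tr}\exp(d\rho)$. The associated bundle $E_\rho$ is transversely holomorphic. A $K$-invariant inner product gives it a metric, and its connections $\n_t$ are then induced by those of $\nu\oplus E$. Theorem \ref{t-main} for $E_\rho$ reads
\[
f\big(H^\cdot(N,E_\rho)\big)=q_*\big[e(W)\,\widetilde{\mathrm{Td}\,\mathrm{ch}_\rho}(\nu,E)\big].
\]
Write $P$ in terms of the Chern roots $y_i$, and replace each $y_i$ by $e^{y_i}-1$. The result is a linear combination of characters $\mathrm{ch}_\rho$. Its product with $\mathrm{Td}$ has lowest term $P$. Taking components of degree $2j+1$ proves the first claim.

The odd classes of a flat bundle come from $\pi_1(M)$. On a complex projective manifold they vanish in degree at least $3$, by Reznikov's theorem \cite{re}.
\end{proof}

\subsection{Analytic torsion forms}\label{ss-torsion}

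Put
\[
\zeta(s)=-\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\Big(\beta_t-\frac{\chi'}2\Big)\,dt .
\]
The integral over $[1,\infty)$ is holomorphic near $s=0$. The integral over $[0,1]$ is defined by meromorphic continuation from large $\operatorname{Re}s$. By Proposition \ref{p-heat}, $\zeta$ is holomorphic at $0$.

\begin{defn}
The \emph{analytic torsion form} of the family is
\[
\sT(\gamma)=\zeta'(0)+(1-\log2)\,\Theta(0)-q_*\kappa(\gamma).
\]
\end{defn}

For even $k$, the form $\kappa$ depends on the universal choices made in \S\ref{s-cw}. We fix them once and for all.

\begin{proof}[Proof of Theorem \ref{t-torsion}]
By Proposition \ref{p-heat}(1),
\[
d\zeta(s)=-\frac1{\Gamma(s)}\int_0^\infty t^s\,\partial_t\alpha_t\,dt .
\]
The expansion of $\partial_t\alpha_t$ has no term in $t^{-1}$. So the continued integral is regular at $s=0$, and its value there is $f(H,\n^H,g^H)-a_0$. Hence
\[
d\zeta(0)=0,\qquad d\zeta'(0)=a_0-f(H,\n^H,g^H).
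\]
In degree zero, $\beta_t^{[0]}=\frac12(1+2t\partial_t)\trs[\sN e^{-t\Box/4}]$. Therefore
\[
\zeta(s)^{[0]}=\tfrac12(1-2s)\,4^s\,\Theta(s).
\]
This shows that $\Theta(0)$ is locally constant, and it gives the stated value of $\sT(\gamma)^{[0]}$. The formula for $d\sT(\gamma)$ now follows from Theorem \ref{t-constant}.

Let $k$ be odd. Then $\kappa=0$ and $d\sT(\gamma)=-f(H,\n^H,g^H)$. Put $\det H=\bigotimes_i(\det H^i)^{(-1)^i}$. For a nonzero local flat section $\eta$ of $\det H$, the component of degree one of $f(H,\n^H,g^H)$ is $d\log|\eta|_{L^2}$. So the metric $e^{\Theta'(0)/2}|\cdot|_{L^2}$ is flat. If $H=0$, then $\sT(\gamma)$ is closed. To prove the two independence statements, apply these facts over $M\times[0,1]$ to a segment of data.
\end{proof}

\subsection{Linear flows on spheres}\label{ss-example}

Let $n\geq1$ and $\lambda=(\lambda_0,\dots,\lambda_n)\in\R_{>0}^{n+1}$. Put $|\lambda|=\sum_i\lambda_i$. On $N=S^{2n+1}\subset\C^{n+1}$, let $Z$ generate the flow $z_j\mapsto e^{i\lambda_jt}z_j$. Let $Q$ be the standard contact distribution. The field $Z$ is transverse to $Q$ and preserves the CR structure. So $V=\C Z\oplus Q^{0,1}$ defines a transversely holomorphic foliation with $k=1$.

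Let $\theta$ be the $1$-form with kernel $Q$ and $\theta(Z)=1$. Then $d_V\theta=0$. For $b\in\R$, the operator $d_V+ib\,\theta$ therefore defines a transversely holomorphic line bundle $E_b$.

The multiple gamma and sine functions \cite{kk} are
\begin{align*}
\log\Gamma_{n+1}(b\,|\,\lambda)&=\frac{\partial}{\partial s}\Big|_{s=0}\sum_{a\in\mathbb N^{n+1}}\big(b+\langle a,\lambda\rangle\big)^{-s},\\
S_{n+1}(b\,|\,\lambda)&=\Gamma_{n+1}(b\,|\,\lambda)^{-1}\;\Gamma_{n+1}\big(|\lambda|-b\,\big|\,\lambda\big)^{(-1)^{n+1}} .
\end{align*}

\begin{thm}\label{t-sphere}
If $0<b<|\lambda|$, then $H^\cdot(N,E_b)=0$. For every choice of the metrics $g$,
\[
e^{\Theta'(0)/2}=S_{n+1}(b\,|\,\lambda)^{-1}.
\]
\end{thm}

\begin{proof}
By Theorem \ref{t-torsion} we may choose $g$. We take $|Z|=1$, the complement $Q$ with its standard metric, and the trivial metric on $E_b$. These are invariant under the diagonal torus. We use a cancellation similar to that of Rumin-Seshadri \cite{rus}.

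Let $\overline\partial_Q$ be the tangential Cauchy-Riemann operator and $\Box_Q$ its Laplacian. We have $\Lambda^\cdot V^*=\Lambda^\cdot(\C\theta)\,\widehat\otimes\,\Lambda^\cdot(Q^{0,1})^*$, and
\[
D=\theta\wedge(L_Z+ib)+\overline\partial_Q,\qquad \Box=-(L_Z+ib)^2+\Box_Q .
\]
Splitting off the factor $\Lambda^\cdot(\C\theta)$ shows that $-\trs[\sN e^{-t\Box}]$ is the supertrace of $e^{-t\Box}$ on the tangential complex. On each eigenspace of $\Box$, the nonzero eigenvalues of $\Box_Q$ cancel in this supertrace. Hence
\[
-\trs\big[\sN e^{-t\Box}\big]=\trs\Big[e^{t(L_Z+ib)^2}\big|_{\ker\Box_Q}\Big].
\]

In each weight of the torus, $\ker\Box_Q$ is the cohomology of $\overline\partial_Q$. By \cite{fo}, this cohomology lies in degrees $0$ and $n$. Its weights are respectively $a$ and $-a-(1,\dots,1)$ for $a\in\mathbb N^{n+1}$, each with multiplicity one. For $0<b<|\lambda|$, the operator $L_Z+ib$ is nonzero on all these weights. So $\ker\Box=0$, and
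\[
\Theta(s)=\sum_a\big(b+\langle a,\lambda\rangle\big)^{-2s}+(-1)^n\sum_a\big(|\lambda|-b+\langle a,\lambda\rangle\big)^{-2s}.
\]
Differentiating at $s=0$ gives the result.
\end{proof}

For $n=0$, the function $S_1(b\,|\,\lambda_0)=2\sin(\pi b/\lambda_0)$ gives the Reidemeister torsion of the circle.

\end{document}
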